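# The optimal oracle constant of cross-validation in density estimation with the $L^2$-loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study leave-$p$-out cross-validation (Lpo) for selecting among projection estimators of a square-integrable, possibly unbounded, density. An oracle inequality is first proved for every finite collection of models and every $p$. For regular models, we then determine the smallest possible leading constant, to second order and over the whole range of $p$. For leave-one-out (Loo), with $M$ models and oracle risk at least $r/n$, this constant is $1+(4\cdot3^{-3/4}+o(1))\delta$, where $\delta$ is an explicit multiple of $((\log M)^2/r)^{1/4}$. No selection rule has a smaller constant, and Lpo attains it if and only if $p/n=o(\delta)$. Finally, for regular histograms and trigonometric polynomials, Lpo with $p=o(n)$ is asymptotically optimal at every square-integrable density that lies in none of the models.

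## 1. Introduction

A model selection procedure chooses one estimator $\hat s_{\hat m}$ of a target $s$ from a family $\{\hat s_m\}_{m\in\mathcal M}$. Its quality is described by an *oracle inequality*
$$\|s-\hat s_{\hat m}\|^2\le C_n\min_{m\in\mathcal M}\|s-\hat s_m\|^2,$$
valid with large probability. The procedure is *asymptotically optimal*, or *efficient*, when $C_n\to1$. Many procedures are efficient, so comparing them requires the size of $C_n-1$.

In density estimation, least-squares cross-validation goes back to Rudemo (1982). Stone (1985) proved its efficiency for histograms, for bounded densities and under a lower bound on the bias. Lerasle (2012) obtained $C_n\to1$ for resampling penalties without assuming $s$ bounded. His condition involves all sums $S_m+S_{m'}$ of two models, and requires $n$ times the oracle risk to exceed a power of $\log n$.

For Lpo, Celisse (2014, Theorem 3.1) proved that $C_n(p)\to1$ when $p=o(n)$, under eight assumptions. His constant involves a sequence tending to zero that the statement leaves unspecified. Minimizing this bound led him to recommend a ratio $p/n$ that decreases slowly. Arlot and Lerasle (2016) gave nonasymptotic inequalities for $V$-fold penalties and Lpo. They assume that $s$ is bounded, and that either its projections are uniformly bounded or the models are nested. Maillard (2021) described the local behavior of hold-out and incomplete $V$-fold criteria for trigonometric series, as a step toward second-order results. None of these works determines the best possible $C_n$.

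Lower bounds for arbitrary selectors are known when the candidates are $M$ *fixed bounded* functions [Juditsky, Rigollet and Tsybakov (2008), Bellec (2017)]. They give the additive rate $\sqrt{\log M/n}$, up to constants, and do not involve the oracle risk.

The present paper determines the optimal $C_n(p)$. Section 2 gives deviation bounds for the Lpo criterion. In Section 3.1 they yield an oracle inequality for arbitrary finite collections, which removes three of Celisse's assumptions and makes the remainder explicit. Section 3.2 contains the main result, Theorem 3.2: the exact second-order constant of Lpo for every $p$, and the optimality of Loo among *all* selection rules. Section 3.3 treats two classical collections under no hypothesis beyond being nonparametric. A discussion follows in Section 4, and the main proofs are in the Appendix.

## 2. Cross-validation and risk estimation

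### 2.1. Statistical framework

Let $X_1,\dots,X_n$, $n\ge2$, be i.i.d. with law $P$ and density $s\in L^2([0,1])$. Let $P_n$ be the empirical measure and $\nu_n=P_n-P$. The letter $C$ denotes absolute constants that may change from line to line.

A *model* $S_m$ is a finite-dimensional space of bounded functions, with orthonormal basis $(\varphi_\lambda)$ in $L^2([0,1])$. Put
$$K_m(y,z)=\sum_\lambda\varphi_\lambda(y)\varphi_\lambda(z),\qquad \phi_m(y)=K_m(y,y),\qquad b_m=\|\phi_m\|_\infty .$$
The orthogonal projection of $s$ onto $S_m$ is $s_m$, and the projection estimator is $\hat s_m=n^{-1}\sum_iK_m(X_i,\cdot)$. Its loss and risk are
$$\ell(m)=\|s-\hat s_m\|^2,\qquad R(m)=\mathbb E\,\ell(m)=B_m+V_m,$$
where $B_m=\|s-s_m\|^2$ and $V_m=(P\phi_m-\|s_m\|^2)/n$. Let $\bar m$ minimize $R$ over $\mathcal M$, and write $R^*=R(\bar m)$.

Every $t\in S_m$ satisfies $\|t\|_\infty\le\sqrt{b_m}\|t\|$ and $Pt^2\le\|t\|_\infty\|t\|\|s\|$. Hence
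$$h_m:=\|s_m\|_\infty\vee\sup_{t\in S_m,\ \|t\|=1}Pt^2\ \le\ \|s\|\sqrt{b_m}.\tag{1}$$

### 2.2. Leave-$p$-out cross-validation

For $1\le p\le n-1$, the Lpo criterion averages the hold-out least-squares criterion over all test sets of size $p$. By Celisse (2014, Proposition 2.1), it equals
$$\hat R_p(m)=\frac1{n(n-p)}\Big[\sum_i\phi_m(X_i)-\frac{n-p+1}{n-1}\sum_{i\ne j}K_m(X_i,X_j)\Big].\tag{2}$$
Let $\hat m(p)$ be any minimizer, and set
$$\tau=\frac p{n-p},\qquad R_p(m)=B_m+(1+\tau)V_m .$$
With $\xi_i=K_m(X_i,\cdot)-s_m$, define
$$W_m=\frac1{n^2}\sum_i\|\xi_i\|^2-V_m,\qquad U_m=\frac1{n^2}\sum_{i\neq j}\langle\xi_i,\xi_j\rangle .$$
Since $K_m(X_i,X_j)=\langle\xi_i,\xi_j\rangle+s_m(X_i)+s_m(X_j)-\|s_m\|^2$, we have
$$\begin{aligned}\ell(m)&=R(m)+W_m+U_m,\\ \hat R_p(m)+\|s\|^2&=R_p(m)+(1+\tau)W_m-c_{n,p}U_m-2\nu_n(s_m),\end{aligned}\tag{3}$$
where $c_{n,p}=\frac{n(n-p+1)}{(n-1)(n-p)}\in[1,4]$.

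### 2.3. Deviation bounds

The difficult term in (3) is $\nu_n(s_m)$. One cannot center $s_m$ at $s$, because $s(X_1)$ may have infinite variance. We center it at a truncation of $s$; truncation is also used by Birgé (2014) to handle unbounded densities. The constant $1$ in the next lemma is what makes Theorem 3.2 exact.

**Lemma 2.1.** *If $\|u\|_\infty\le H$, then $P(u-s\wedge H)^2\le H\|s-u\|^2$.*

*Proof.* We check that $(u-s\wedge H)^2s\le H(s-u)^2$ pointwise. This is clear where $s\le H$. Elsewhere put $z=s-H>0$ and $w=H-u\in[0,2H]$. Then $H(w+z)^2-w^2(H+z)=wz(2H-w)+Hz^2\ge0$. ∎

**Proposition 2.1.** *Let $x\ge1$, $\sigma_m^2=(nh_mV_m)\wedge(\|s\|^2b_m)$ and $H=h_m\vee h_{m'}$. With probability at least $1-Ce^{-x}$,*
$$|W_m|\le C\Big(\frac{\sqrt{b_mV_mx}}n+\frac{b_mx}{n^2}\Big),\qquad |U_m|\le C\Big(\frac{\sigma_m\sqrt x}n+\frac{h_mx}n+\frac{b_mx^2}{n^2}\Big),\tag{4}$$
$$|\nu_n(s_m-s_{m'})|\le2\sqrt{\frac{H(B_m+B_{m'})x}n}+\frac{2Hx}n .\tag{5}$$

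The proof is in Appendix A.

## 3. Optimal cross-validation for model selection

### 3.1. Oracle inequality

Let $\mathcal M$ be finite. Choose weights $x_m\ge1$ and put $\Sigma=\sum_me^{-x_m}$. The weights enter only the analysis, so they may depend on $s$.

**Theorem 3.1.** *There are an absolute constant $\varepsilon_0\in(0,1)$ and an event $\Omega$ of probability at least $1-C\Sigma$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, and let $\rho\ge0$ be large enough that, for all $m,m'$,*
$$\frac{h_mx_{m'}}n\le\varepsilon^2\big(R(m)+R(m')+\rho\big),\qquad\frac{b_mx_m^2}{n^2}\le\varepsilon^2(V_m+\rho).\tag{6}$$
*Then on $\Omega$, for all $m$ and all $1\le p\le n-1$,*
$$|\ell(m)-R(m)|\le C\varepsilon(R(m)+\rho),\tag{7}$$
$$R_p(\hat m(p))\le\min_mR_p(m)+C\varepsilon(1+\tau)(R^*+\rho),\tag{8}$$
$$\ell(\hat m(p))\le\frac n{n-p}\Big[(1+C\varepsilon)\min_m\ell(m)+C\varepsilon\rho\Big].\tag{9}$$

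Condition (6) always holds for some $\rho$; it only fixes the remainder. For example, let $x_m=x$ and $b_m\le n$, and suppose that $s$ and all the $s_m$ are bounded by $h$. Then $\varepsilon\rho=(hx+x^2)/(\varepsilon n)$ is allowed. In this setting, the bounds of Arlot and Lerasle (2016) contain a term $x^2/(\varepsilon^3n)$.

We now introduce our only structural assumption.

**Model regularity.** There is $\kappa\ge1$ such that
$$\|\phi_m\|_\infty\le\kappa\,P\phi_m\quad\text{for all }m\in\mathcal M.\tag{Reg}$$
It holds with $\kappa=1$ for regular histograms and trigonometric polynomials, whatever $s$. Celisse's assumptions (RegD) and (LoEx) give $b_m\le\Phi\dim S_m$ and $\xi\dim S_m\le nV_m$, so they imply (Reg) with $\kappa=\Phi/\xi$.

**Corollary 3.1.** *Assume* (Reg), *and suppose that*
$$\delta:=\max_m\Big[\frac{\kappa x_m^2}n\Big(1\vee\frac{\|s\|^2}{R(m)}\Big)\Big]^{1/4}\le\varepsilon_0 .$$
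*Then on $\Omega$, for all $p$,*
$$\ell(\hat m(p))\le\frac n{n-p}(1+C\delta)\min_m\ell(m).\tag{10}$$
*Moreover, on $\Omega$, for all $m$ and $p$,*
$$|W_m|+|U_m|\le C\delta^2R(m),\qquad R_p(\hat m(p))\le\min_mR_p(m)+C\delta(1+\tau)R^*.\tag{11}$$

If $\operatorname{Card}\mathcal M\le n^a$, take $x_m=(a+2)\log n+C$. Then $\Omega$ has probability at least $1-n^{-2}$, and $\delta\to0$ under Celisse's assumption (OrSp), namely $nR^*/(\log n)^2\to\infty$. His conclusion therefore holds without the assumptions (Dmax), (Rich) and (Bias).

### 3.2. The optimal leading constant

Fix $L>1$ and $\kappa>1$. Given integers $M_n$ and positive numbers $r_n$, let $\mathcal C_n$ be the class of pairs $(s,\mathcal M)$ satisfying
$$\text{(Reg)},\qquad\|s\|\le L,\qquad\operatorname{Card}\mathcal M\le M_n,\qquad nR^*\ge r_n .$$
A *selection rule* $\tilde m$ assigns to each collection $\mathcal M$ a measurable function of the data with values in $\mathcal M$. The event that it violates the oracle inequality with constant $1+z$ is
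$$F(\tilde m,z)=\big\{\ell(\tilde m)>(1+z)\min_m\ell(m)\big\}.$$
Define
$$\delta_n=\Big(\frac{\kappa L^2(\log M_n)^2}{r_n}\Big)^{1/4},\qquad\bar\tau=\frac p{n-p}\wedge\frac{nL^2}{r_n},\qquad g(v)=\sqrt8\,v^{1/4}(1-v)^{1/2},$$
$$\Psi_n(p)=\max_{0\le v\le1}\big\{(1-v)\bar\tau+g(v)\delta_n\big\}.$$
The maximum of $g$ is $c_*=g(1/3)=4\cdot3^{-3/4}\approx1.755$.

**Theorem 3.2 (Optimal constant).** *Assume $M_n\to\infty$, $(\log M_n)^2=o(r_n)$ and $r_n=o(n)$. Let $\varepsilon\in(0,1)$.*

1. *The constant $1+(1+\varepsilon)\Psi_n(p)$ is valid for all $p$ simultaneously:*
$$\sup_{\mathcal C_n}\mathbb P\Big[\bigcup_{p=1}^{n-1}F\big(\hat m(p),(1+\varepsilon)\Psi_n(p)\big)\Big]\to0 .$$
2. *For every sequence $1\le p_n\le n-1$,*
$$\sup_{\mathcal C_n}\mathbb P\big[F\big(\hat m(p_n),(1-\varepsilon)\Psi_n(p_n)\big)\big]\to1 .$$
3. *For every sequence of selection rules $\tilde m_n$,*
$$\sup_{\mathcal C_n}\mathbb P\big[F\big(\tilde m_n,(1-\varepsilon)c_*\delta_n\big)\big]\to1 .$$

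The proof is in Appendix B. The variable $v$ is the share of the variance in the risk of the selected model.

Since
$$c_*\delta_n+\tfrac23\bar\tau\le\Psi_n(p)\le c_*\delta_n+\bar\tau$$
and $1/n=o(\delta_n)$, we have $\Psi_n(1)\sim c_*\delta_n$. Thus *Loo has the smallest second-order constant among all selection rules*, although it uses none of $L$, $\kappa$ and $r_n$. Lpo shares this property if and only if $p/n=o(\delta_n)$.

Call a sequence of rules *uniformly efficient* if $\sup_{\mathcal C_n}\mathbb P[F(\tilde m_n,z)]\to0$ for every $z>0$.

**Corollary 3.2.** *Let $M_n\to\infty$, $r_n\to\infty$ and $r_n=o(n)$. Uniformly efficient rules exist if and only if $\log M_n=o(\sqrt{r_n})$. In that case, Lpo is uniformly efficient if and only if $p_n/n\to0$.*

For $M_n=n^a$, the first condition is exactly (OrSp). That assumption is therefore necessary for the uniform efficiency of any method.

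The lower bounds do not rely on letting the density change with $n$.

**Proposition 3.1.** *In parts 2 and 3 of Theorem 3.2, the limit $1$ is attained along a subsequence by pairs $(s,\mathcal M_n)\in\mathcal C_n$ in which $s$ does not depend on $n$.*

The least favorable densities have high, narrow peaks. Under boundedness the optimal order is smaller, and Loo attains that order too.

**Proposition 3.2.** *Let $h>1$, $M_n\to\infty$, $\log M_n=o(r_n)$ and $r_n=o(n)$. Let $\mathcal B_n$ be the class of pairs with $\operatorname{Card}\mathcal M\le M_n$, $nR^*\ge r_n$, and $\|s\|_\infty\vee\|s_m\|_\infty\le h$, $b_m\le n/\log M_n$ for all $m$. Put $z_n=\sqrt{h\log M_n/r_n}$. Then, for every sequence of rules $\tilde m_n$,*
$$\sup_{\mathcal B_n}\mathbb P[F(\hat m(1),Cz_n)]\to0,\qquad\sup_{\mathcal B_n}\mathbb P[F(\tilde m_n,2z_n)]\to1 .$$

### 3.3. Histograms and trigonometric polynomials

When the collection contains few good models, the weights remove every factor $\log n$. Let $S_D$ be the space of regular histograms with $D$ bins or, for odd $D$, the space of trigonometric polynomials of degree at most $(D-1)/2$. Take one of these two families, restricted to $D\le N_n$. Here $1\le N_n\le\infty$ is arbitrary.

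**Theorem 3.3.** *Let $s\in L^2([0,1])$ be a density that belongs to no $S_D$. Then $r=nR^*\to\infty$. For large $n$, with probability at least $1-C/r-\|s\|^2/n$, every $p$ satisfies*
$$\ell(\hat m(p))\le\frac n{n-p}\Big[1+C\Big(\frac{\|s\|^2(\log r)^2}r\Big)^{1/4}\Big]\min_D\ell(D).$$
*In particular, Lpo with $p=o(n)$ is efficient in probability.*

This covers unbounded densities as well as analytic ones, however slowly $r$ grows. The hypothesis on $s$ cannot be dropped. For $s=1$ the oracle loss is zero, while by (2), Loo prefers two bins to one with probability tending to $\mathbb P(\chi_1^2>2)$.

### 3.4. Identification

Suppose that $R(m)\ge(1+\mu)R^*$ for all $m\ne\bar m$, with $\mu>0$ fixed. In the setting of Corollary 3.1, (11) gives $R(\hat m(p))\le(1+\tau)(1+C\delta)R^*$ on $\Omega$. So $\hat m(p)=\bar m$ as soon as $(1+\tau)(1+C\delta)<1+\mu$. When $\delta\to0$ and $\Sigma\to0$, every $p=o(n)$, including $p=1$, is thus model selection consistent. The lower bound on $p$ in Celisse (2014, Theorem 3.4) is then not needed.

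## 4. Discussion

Minimizing an upper bound led Celisse (2014, Corollary 3.1) to a ratio $p/n$ of the order of his remainder term. Theorem 3.2 shows that the true worst-case constant is, to second order, nondecreasing in $p$. Choosing $p/n$ of order $\delta_n$ makes it strictly worse. By part 3, no data-driven choice of $p$ and no other penalty improves on Loo.

This is a worst-case statement. It is compatible with the gains from overpenalization that simulations show for particular densities and collections.

Two questions are not settled here. Over the bounded class $\mathcal B_n$ we obtain the optimal order, but not the optimal constant. For the two collections of Section 3.3, we do not claim that the rate in Theorem 3.3 is optimal.

## Appendix A: Oracle inequalities

We use two known inequalities. *Bernstein's inequality* states that if $|f-Pf|\le b$, then with probability at least $1-e^{-x}$,
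$$\nu_n(f)\le\sqrt{2xPf^2/n}+bx/(3n).$$
The second is due to Giné, Latała and Zinn (2000); see also Houdré and Reynaud-Bouret (2003). Let $k$ be bounded and symmetric, with $Pk(y,\cdot)=0$ for all $y$. For $x\ge1$, with probability at least $1-Ce^{-x}$,
$$\Big|\sum_{i\ne j}k(X_i,X_j)\Big|\le C\Big(n\sqrt{x\,\mathbb Ek^2(X_1,X_2)}+n\|k\|_{\rm op}\,x+\sqrt{n\sup_yPk^2(y,\cdot)}\;x^{3/2}+\|k\|_\infty x^2\Big).$$
Here $\|k\|_{\rm op}$ is the norm of the integral operator with kernel $k$ on $L^2(P)$.

**Proof of Proposition 2.1.** We have $\|\xi_1\|^2\le4b_m$, and so $\mathbb E\|\xi_1\|^4\le4b_mnV_m$. Bernstein's inequality gives the bound on $W_m$.

The covariance operator $\Gamma$ of $\xi_1$ has norm at most $h_m$ and trace $nV_m$. The kernel $k(X_1,X_2)=\langle\xi_1,\xi_2\rangle$ therefore satisfies
$$\mathbb Ek^2=\operatorname{tr}\Gamma^2\le nh_mV_m,\qquad\|k\|_{\rm op}\le h_m,\qquad\sup_yPk^2(y,\cdot)\le4b_mh_m,\qquad\|k\|_\infty\le4b_m .$$
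Since $k$ is the Hoeffding projection of $K_m$, we also have
$$\mathbb Ek^2\le\iint K_m^2(y,z)\,\frac{s^2(y)+s^2(z)}2\,dy\,dz=\int\phi_ms^2\le b_m\|s\|^2 .$$
The bound on $U_m$ follows, because $\sqrt{b_mh_mx^3/n^3}\le h_mx/n+b_mx^2/n^2$.

By Lemma 2.1 and the triangle inequality in $L^2(P)$, $P(s_m-s_{m'})^2\le2H(B_m+B_{m'})$. Bernstein's inequality with $b=4H$ gives (5). ∎

**Proof of Theorem 3.1.** We may assume $\Sigma\le1$. Let $\Omega$ be the event on which (4) holds with $x=x_m$ for every $m$, and (5) holds with $x=x_m+x_{m'}$ for every pair. Then $\mathbb P(\Omega^c)\le C(\Sigma+\Sigma^2)$. On $\Omega$, condition (6) gives
$$|W_m|\le C\varepsilon(V_m+\rho),\qquad|U_m|\le C\varepsilon(R(m)+\rho),$$
$$|\nu_n(s_m-s_{m'})|\le C\varepsilon(R(m)+R(m')+\rho).$$
This proves (7). Write $\hat m=\hat m(p)$. By (3) and $\hat R_p(\hat m)\le\hat R_p(m)$,
$$R_p(\hat m)-R_p(m)\le C\varepsilon\big[R_p(\hat m)+R_p(m)+(1+\tau)\rho\big].$$
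For $\varepsilon_0$ small enough this yields (8), since $\min R_p\le(1+\tau)R^*$. In particular, $R(\hat m)\le(1+\tau)[(1+C\varepsilon)R^*+C\varepsilon\rho]$. By (7),
$$\ell(\hat m)\le(1+C\varepsilon)R(\hat m)+C\varepsilon\rho,\qquad\min\ell\ge(1-C\varepsilon)R^*-C\varepsilon\rho,$$
and (9) follows. ∎

**Proof of Corollary 3.1.** Since $\delta\le1$, we have $\|s\|^2\le nR^*$. So (Reg) gives
$$b_m\le\kappa n(V_m+R^*)\le2\kappa nR(m).$$
With (1) and the definition of $\delta$, this yields
$$\frac{h_mx_{m'}}n\le\delta^2\sqrt{2R(m)R(m')},\qquad\frac{b_mx_m^2}{n^2}\le\delta^4(V_m+R^*).$$
Thus (6) holds with $\varepsilon=\delta$ and $\rho=R^*$. Now (7)–(9) give (10) and the second part of (11). For the first part, use $\sigma_m^2\le\|s\|^2b_m$ in (4). Each of the five terms there is then at most $2\delta^2R(m)$. ∎

**Proof of Theorem 3.3.** Put $L=\|s\|\ge1$. In both families $\phi_D\equiv D$, so $nR(D)\ge nB_D+D-L^2$. Every $B_D$ is positive, and hence $r\to\infty$. Also $r\le nR(1)\le nL^2$.

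First consider only $D\le n^5$, with weights $x_D=\log r+2\log D$, so that $\Sigma\le2/r$. For large $n$,
$$r+D\le3nR(D),\qquad x_D\le3\log(r+D),\qquad x_D\le11\log(nL^2).$$
The function $(\log t)^2/t$ decreases for $t\ge e^2$. Therefore $\delta^4\le CL^2(\log r)^2/r$, and Corollary 3.1 gives the claim for this subcollection.

It remains to exclude $D>n^5$. Let $d$ be the distance on $\mathbb R/\mathbb Z$. The density of $X_1-X_2$ modulo 1 is at most $L^2$, by the Cauchy–Schwarz inequality. So with probability at least $1-L^2/n$, we have $d(X_i,X_j)\ge n^{-3}$ for all $i\ne j$.

Both the histogram kernel and the Dirichlet kernel satisfy $|K_D(y,z)|\le1/d(y,z)$. On the event above, for $D>n^5$, it follows that
$$\hat R_p(D)\ge n^4-2n^3>-1=\hat R_p(1),\qquad\|\hat s_D\|^2\ge n^4-n^3 .$$
The second bound gives $\ell(D)>L^2\ge\ell(1)$ for large $n$. Such a $D$ minimizes neither $\hat R_p$ nor $\ell$. ∎

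## Appendix B: The optimal constant

Write $M$, $r$, $\delta$ for $M_n$, $r_n$, $\delta_n$, and put $x=\log M$. Then $\delta^2=L\sqrt\kappa\,x/\sqrt r\to0$.

Apply Corollary 3.1 with $x_m=2x$. For large $n$, the quantity called $\delta$ there is at most $\sqrt2\,\delta_n$. Hence, for every pair in $\mathcal C_n$, (11) holds on an event $\Omega$ of probability at least $1-C/M$. On $\Omega$,
$$\ell(m)=(1+O(\delta^2))R(m)\quad\text{for all }m.\tag{12}$$
Since $\Psi_n(p)\ge\delta$, ratios of losses can be replaced by ratios of risks.

### B.1. Proof of Theorem 3.2, part 1

All estimates are uniform over $\mathcal C_n$ and $p$, and no event depends on $p$. Write $\hat m=\hat m(p)$.

*If $\tau\ge\sqrt\delta$.* By (11), $R_p(\hat m)\le(1+\tau)(1+C\delta)R^*$. This bounds $R(\hat m)$, and it also gives $V_{\hat m}\le(1+C\delta)R^*$. Since $B_{\hat m}\le L^2\le(nL^2/r)R^*$,
$$R(\hat m)/R^*\le(1+\bar\tau)(1+C\delta)=1+(1+o(1))\bar\tau .$$
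This suffices, because $\Psi_n(p)\ge\bar\tau$.

*If $\tau<\sqrt\delta$.* Now $\bar\tau=\tau$ and $\Psi_n(p)=o(1)$. By (11), $\hat m$ lies in $\mathcal M'=\{m:R(m)\le2R^*\}$. Put $\bar H=L\sqrt{\kappa nR^*}$, which tends to infinity. For $m\in\mathcal M'$, (1) and (Reg) give
$$\|s_m\|_\infty\le L\sqrt{\kappa nV_m}+L^2\sqrt\kappa\le2\bar H .$$
Fix an integer $N$. Let $H_m$ be the smallest positive multiple of $\bar H/N$ that is at least $\|s_m\|_\infty$. With $v_m=V_m/R(m)$, we have for large $n$
$$\frac{H_mx}n\le\frac{Lx\sqrt{\kappa nR(m)}}n\Big(\sqrt{v_m}+\frac2N\Big)\le\delta^2R(m)\Big(\sqrt{v_m}+\frac2N\Big).$$
Apply Lemma 2.1 and Bernstein's inequality at level $x+\sqrt x$, and recall that $B_m=(1-v_m)R(m)$. With probability at least $1-e^{-\sqrt x}$, every $m\in\mathcal M'$ satisfies
$$2\nu_n(s_m-s\wedge H_m)\le\big[g(v_m)+4/\sqrt N+o(1)\big]\delta R(m).\tag{13}$$

As $m$ ranges over $\mathcal M'$, there are at most $2N$ different functions
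$$f=s\wedge H_m-s_{\bar m}=(s\wedge H_m-s_m)+(s_m-s\wedge2\bar H)+(s\wedge2\bar H-s_{\bar m}).$$
Three applications of Lemma 2.1 give $Pf^2\le36\bar HR^*$. Thus $\operatorname{Var}\nu_n(f)\le36(\delta R^*)^2/x$. By Chebyshev's inequality, with probability at least $1-72N/\sqrt x$, all these functions satisfy
$$|\nu_n(f)|\le x^{-1/4}\delta R^*.\tag{14}$$

Insert (3), (11), (13) and (14) into $\hat R_p(\hat m)\le\hat R_p(\bar m)$. This gives
$$R(\hat m)-R^*\le\tau(V_{\bar m}-V_{\hat m})+\big[g(v_{\hat m})+4/\sqrt N+o(1)\big]\delta R(\hat m).$$
Since $V_{\bar m}\le R(\hat m)$, the first term is at most $\tau(1-v_{\hat m})R(\hat m)$. Therefore
$$R(\hat m)-R^*\le\big(1+4/\sqrt N+o(1)\big)\Psi_n(p)R(\hat m).$$
Taking $N$ large and using (12) completes the proof. ∎

### B.2. Least favorable configurations

Perturbation by orthogonal sign functions is the usual way to bound selectors from below [see Bellec (2017)]. That high values of $s$ inflate the $L^2$-risk is stressed by Birgé (2014). We place the perturbations on the highest peak that (Reg) allows.

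Set $\eta=\varepsilon/5$. Call a bounded density $t$ a *background* if it vanishes on an interval $I$, is constant on an interval $J$ with $\int_Jt>1/\kappa$, and satisfies $(1-\eta)L^2<\|t\|^2<L^2$. An example is $c\mathbf 1_{[0,1/c]}$ with $c$ slightly below $L^2$. Fix a background $t$; implied constants may depend on it.

*Models.* Let $T_D$ be the $D$-dimensional space of functions that are supported in $J$, are constant on each of $D+1$ equal subintervals of $J$, and have integral zero. For a bounded $u\ne0$ that is constant on $J$, put $S(u,D)=\operatorname{span}(u)\oplus T_D$. The sum is orthogonal, and
$$\phi=u^2/\|u\|^2+(D/|J|)\mathbf 1_J .$$
Suppose that $s$ equals $c$ on $J$ and $\|s\|\le L$. Then its projection is $\langle s,u\rangle u/\|u\|^2$, and
$$P\phi\ge cD,\qquad cD\le nV\le cD+L\|u\|_\infty/\|u\| .\tag{15}$$

*The peak.* Fix $v\in(0,1)$ and set
$$R^\circ=(1+\eta)\frac rn,\qquad H=(1-\eta)L\sqrt{\kappa vr},\qquad a=\frac{\sqrt{r/n}}{H^2}.$$
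Let $E$ be the interval of length $a$ at the left end of $I$, and let
$$s_0=(1-aH)t+H\mathbf 1_E .$$
This is a density, and $\|s_0-t\|\to0$. Write $Q=\|s_0\|^2$, and let $c$ be the value of $s_0$ on $J$.

Let $\omega_1,\dots,\omega_M$ be Rademacher functions on $E$, extended by zero. They are independent symmetric signs under the uniform law on $E$. Define $\beta>0$ by
$$\frac{Q\beta^2a}{Q+\beta^2a}=(1-v)R^\circ .$$
Then $\beta^2a\sim(1-v)R^\circ$ and $\beta/H\to0$. Put
$$u_m=s_0+\beta\omega_m,\qquad D=\lceil vnR^\circ/c\rceil,\qquad S_m=S(u_m,D).$$
Finally, put
$$\theta=\sqrt{\frac{2(1-\eta)x}{naH}},\qquad s^{(j)}=s_0+\theta H\omega_j,\qquad G=2\theta H\beta a .$$
Since $naH\asymp\sqrt n$ and $x=o(\sqrt n)$, we have $\theta\to0$. For large $n$, $s_0$ and all the $s^{(j)}$ are therefore backgrounds. Substituting the definitions gives
$$\frac G{R^\circ}\sim\frac{1-\eta}{\sqrt{1+\eta}}\,g(v)\delta,\qquad\text{where }\frac{1-\eta}{\sqrt{1+\eta}}>1-2\eta .\tag{16}$$

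*Regularity.* Under $s_0$ and under each $s^{(j)}$, (Reg) holds strictly for large $n$:

- On $E$, $\phi_m\le(H+\beta)^2/Q\le(1-\eta+o(1))\kappa vr<\kappa cD$.
- Off $E$, $\phi_m\le D/|J|+O(1)<\kappa cD$, because $c|J|\to\int_Jt>1/\kappa$.

Under all these densities, (15) gives
$$V_m=vR^\circ+O(\sqrt r/n)=vR^\circ+O(\delta^2R^\circ).\tag{17}$$

### B.3. Proof of Theorem 3.2, part 3

Take $v=1/3$ and the collection $S_1,\dots,S_M$. Under $s^{(j)}$,
$$B_m=Q+\theta^2H^2a-\frac{(Q+\mathbf 1_{m=j}\,G/2)^2}{Q+\beta^2a},$$
and $\theta^2H^2a\le2Hx/n=O(\delta^2R^\circ)$. With (17), this gives
$$R(m)=R^\circ+o(\delta R^\circ)\quad(m\ne j),\qquad R(j)=R^\circ-G+o(\delta R^\circ).$$
So these pairs belong to $\mathcal C_n$. By (12) and (16), for large $n$ the event $F(\tilde m_n,(1-\varepsilon)c_*\delta)$ contains $\Omega\cap\{\tilde m_n\ne j\}$.

Let $\mathbb P_j$ and $\mathbb P_0$ be the laws of the sample under $s^{(j)}$ and $s_0$. Their likelihood ratio is $\Lambda_j=\prod_i(1+\theta\omega_j(X_i))$. Under $\mathbb P_j$, the variable $\omega_j(X_i)$ equals $\pm1$ with probabilities $aH(1\pm\theta)/2$, and is zero otherwise. Hence $\log\Lambda_j$ has mean
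$$(1+o(1))\,naH\theta^2/2=(1-\eta+o(1))x$$
and variance $O(x)$. Its law does not depend on $j$.

Choose $j$ with $\mathbb P_0(\tilde m_n=j)\le1/M$. By Chebyshev's inequality,
$$\mathbb P_j(\tilde m_n=j)\le\mathbb P_j(\Lambda_j>M^{1-\eta/2})+M^{1-\eta/2}\,\mathbb P_0(\tilde m_n=j)\to0 .\qquad∎$$

### B.4. Proof of Theorem 3.2, part 2

Passing to subsequences, we may assume that $\tau/\delta\to\lambda\in[0,\infty]$.

*If $\lambda<\infty$.* Let $v$ maximize $\lambda(1-v)+g(v)$. This function has infinite slope at $0$ and vanishes at $1$, so $v\in(0,1)$.

Take the density $s_0$, the models $S_1,\dots,S_{M-1}$, and one further model $S_0=S(s_0,D_0)$, which has no bias. By (15), $D_0$ can be chosen so that
$$R(0)=V_0=\big(1-\tau(1-v)\big)R^\circ-(1-\eta)G+O(\delta^2R^\circ).$$
Since $D_0\ge D$, (Reg) holds for $S_0$ as before. For $m\ge1$ we have $B_m=(1-v)R^\circ$. The pair thus belongs to $\mathcal C_n$, and
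$$R(m)=R^\circ+o(\delta R^\circ),\qquad R_p(m)-R_p(0)=(1-\eta)G+o(\delta R^\circ).\tag{18}$$

With $\gamma=Q/(Q+\beta^2a)=1-O(R^\circ)$, we have $s_m=\gamma u_m$, and so
$$\nu_n(s_m-s_0)=\gamma\beta\,\nu_n(\omega_m)-(1-\gamma)\,\nu_n(s_0).$$
Since $Ps_0^2=O(H)$, the last term is $O_{\mathbb P}(R^\circ r^{1/4}n^{-1/2})=o_{\mathbb P}(\delta R^\circ)$.

Let $Z$ be the number of observations in $E$. Then $Z/(naH)\to1$ in probability. Given $Z$, the variables $n\nu_n(\omega_m)$ are independent sums of $Z$ symmetric signs. Such a sum exceeds $z\sqrt Z$ with probability $\exp(-(1+o(1))z^2/2)$ when $z\to\infty$ and $z=o(\sqrt Z)$ [Feller (1971), Section XVI.7].

Each sum therefore exceeds $\sqrt{2(1-\eta)x\,naH}$ with conditional probability $M^{-(1-\eta)+o(1)}$. With probability tending to one, some $m\ge1$ does so, which means that $2\beta\nu_n(\omega_m)\ge G$. For this $m$, (3), (11) and (18) give
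$$\hat R_p(m)-\hat R_p(0)\le-\eta G+o_{\mathbb P}(\delta R^\circ).$$
So $\hat m(p)\ne0$ with probability tending to one. On $\Omega\cap\{\hat m(p)\ne0\}$, (12) and (16) give
$$\frac{\ell(\hat m(p))}{\ell(0)}\ge1+\tau(1-v)+(1-3\eta)g(v)\delta-o(\delta)>1+(1-\varepsilon)\Psi_n(p).$$

*If $\lambda=\infty$.* Now $\bar\tau/\delta\to\infty$ and $\Psi_n(p)\sim\bar\tau$. Take $s=t$, let $c$ be its value on $J$, and use two models.

The first is $S_0=S(t,\lfloor r/c\rfloor+1)$. It has $B_0=0$ and $r<nV_0\le r+O(1)$. The second is $S_1=S(u,D_1)$, where
$$u=\cos\alpha\,\frac t{\|t\|}+\sin\alpha\,\frac{\mathbf 1_I}{\sqrt{|I|}},$$
and $\alpha$ is chosen so that
$$B_1=\|t\|^2\sin^2\alpha=\big[(1+(1-\eta)\tau)V_0\big]\wedge\|t\|^2 .$$
The function $u$ is bounded uniformly in $\alpha$. By (15), a large fixed $D_1$ makes (Reg) hold strictly for $S_1$, with $V_1=O(1/n)$. For large $n$, (Reg) also holds strictly for $S_0$, and $B_1\ge V_0$. So the pair belongs to $\mathcal C_n$, and
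$$\frac{R_p(1)}{R_p(0)}\le1-\frac{\eta\tau}{1+\tau}+O(1/r).$$
Since $\delta=o(\tau/(1+\tau))$ and $(1+\tau)R^*=R_p(0)$, (11) forces $\hat m(p)=1$ on $\Omega$. For large $n$ we have $\|t\|^2/V_0\ge1+(1-\eta)nL^2/r$. Therefore, on $\Omega$,
$$\frac{\ell(1)}{\ell(0)}\ge(1-C\delta^2)\big(1+(1-\eta)\bar\tau\big)>1+(1-\varepsilon)\Psi_n(p).\qquad∎$$

### B.5. Remaining proofs

**Proof of Corollary 3.2.** If $\log M_n=o(\sqrt{r_n})$, then $\Psi_n(p_n)\to0$ exactly when $p_n/n\to0$. Parts 1 and 2 of Theorem 3.2 give the claims in this case.

Otherwise $\delta_n$ is bounded away from zero along a subsequence. Suppose that $\tilde m_n$ is uniformly efficient. Then there is a sequence $z_n\to0$ with $\sup_{\mathcal C_n}\mathbb P[F(\tilde m_n,z_n)]\to0$. Choose $M_n'\to\infty$ so that the corresponding $\delta_n'$ is equivalent to $\sqrt{z_n}\vee r_n^{-1/8}$. Along the subsequence, $M_n'\le M_n$ eventually. Since $z_n=o(\delta_n')$, part 3 applied with $M'_n$ gives a contradiction. ∎

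**Proof of Proposition 3.1.** Densities form a closed subset of $L^2([0,1])$. For fixed $n$ and $\mathcal M$, the quantities $\|s\|$, $P\phi_m$, $R(m)$ and $\ell(m)$ are continuous in $s$. The law of the sample is continuous in total variation. By Fatou's lemma, the probability of the event $F$ under consideration is lower semicontinuous in $s$.

Starting from any background $t$, Sections B.2–B.4 produce, for infinitely many $n$, a background that tends to $t$ and a collection with two properties. The constraints $\|s\|\le L$, (Reg) and $nR^*\ge r_n$ hold strictly, and $\mathbb P(F)\to1$.

By induction, we obtain integers $n_1<n_2<\cdots$, collections $\mathcal M_{n_k}$, and nested closed balls of densities, centered at backgrounds and with positive radii tending to zero. Every $s$ in the $k$th ball satisfies $(s,\mathcal M_{n_k})\in\mathcal C_{n_k}$ and $\mathbb P(F)>1-1/k$ at sample size $n_k$. The common point of the balls is the required density. ∎

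**Proof of Proposition 3.2.** On $\mathcal B_n$ we have $h_m\le h$. So (6) holds with $x_m=2x$, $\varepsilon=2z_n$ and $\rho=R^*$. The first claim follows from (7) and (9).

For the second, use the construction of Section B.2 with $\eta=1/10$, $v=0$, $D=0$, $H=(1-\eta)h$ and $t=c\mathbf 1_{[0,1/c]}$, where $1<c<h$. We still have $\beta/H\to0$, and $\theta^2=O(x/\sqrt{nr})\to0$. Also $b_m=O(1)$ and $V_m=O(1/n)$, and the projection of $s^{(j)}$ onto $S_m$ is $(1+o(1))u_m$. Moreover,
$$\frac G{R^\circ}\sim\frac{1-\eta}{\sqrt{1+\eta}}\sqrt8\,z_n>2.4\,z_n .$$
The formula for $B_m$ in Section B.3 shows that these pairs belong to $\mathcal B_n$.

By (4), $\max_m|\ell(m)-R(m)|=O(x/n)=o(G)$ with probability tending to one. Likewise $\theta^2H^2a=O(x/n)=o(G)$. Hence $\ell(m)/\ell(j)>1+2z_n$ for all $m\ne j$, with probability tending to one. The likelihood ratio argument of Section B.3 applies unchanged. ∎
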